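\documentclass[a4paper,11pt]{amsart}
\usepackage[scale=0.74,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bF}{\mathbf F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Free energy of the long-range directed polymer]{On the free energy of the long-range directed polymer at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

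\begin{abstract}
We find the exact high-temperature asymptotics of the free energy of the directed polymer on $\Z$, for every centered random walk attracted to an $\alpha$-stable law with $\alpha\in(1,2]$. For $\alpha<2$, the rescaled free energy converges to that of the continuum polymer, as conjectured by Caravenna, Sun and Zygouras. For $\alpha=2$, the conjecture is false. The predicted constant $1/24$ must be replaced by $(1-\vartheta^2)/24$, where $\vartheta$ is an explicit exponent determined by the large jumps of the walk. For step probabilities of order $|x|^{-1-\eta}$ one gets $\vartheta=1/(1+\eta)$, and for some walks with finite variance the limit does not exist.
\end{abstract}
\maketitle

\section{Introduction}
A directed polymer is a random walk reweighted by a random space-time potential. The model goes back to Huse and Henley \cite{HH}. Its long-range version, in which the walk is attracted to a stable law of index $\alpha$, was studied by Comets \cite{C} and Wei \cite{W16}. The effect of the disorder is measured by the difference $p(\beta)\le0$ between the quenched and annealed free energies. One of the main results of \cite{W16} is that, for $\alpha\in(1,2]$, this difference is negative at every temperature, with an upper bound of order $-\beta^{2\alpha/(\alpha-1)}$ up to a slowly varying factor.

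For the simple random walk on $\Z$, much more is known. Negativity is due to Comets and Vargas \cite{CV}, and the order $\beta^4$ was established in \cite{L,Wat,AY}. Nakashima \cite{N} proved that $p(\beta)\sim-\beta^4/6$ under a concentration hypothesis on the environment. This is one case of a universality conjecture of Caravenna, Sun and Zygouras \cite{CSZ}, whose analogue for the pinning model was proved in \cite{CTT}. There has also been progress on the marginal cases, namely $\alpha=1$ \cite{W18} and dimension two (see \cite{BN} and its references), and on the phase diagram for general walks \cite{JL}. To our knowledge, the bound of \cite{W16} has remained the best result for long-range walks with $\alpha\in(1,2]$.

In this paper we replace that bound by an asymptotic equivalent, under the same assumptions. This decides the conjecture for every $\alpha\in(1,2]$.

\subsection{Long-range directed polymer model}
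Let $S_t=X_1+\dots+X_t$ be a random walk on $\Z$ with law $\bP$, and write $q_t(x)=\bP(S_t=x)$ and $q=q_1$. We assume that $\bE[X_1]=0$ and that
\begin{equation}\label{doa}
S_t/a_t\ \text{ converges in law to an $\alpha$-stable law with density $g$},\qquad\alpha\in(1,2].
\end{equation}
The sequence $a_t>0$ is regularly varying with index $1/\alpha$. When $\alpha=2$ we normalize it so that $g$ is the standard Gaussian density. Let $h$ be the largest integer such that $X_1\in b+h\Z$ a.s.\ for some $b$. Then $S_t\in\LL_t:=tb+h\Z$.

The environment $(\omega_{t,x})_{t\ge1,x\in\Z}$ is an i.i.d.\ family with law $\PP$, mean $0$ and variance $1$. We assume that $\lambda(\beta)=\log\E[e^{\beta\omega_{1,0}}]$ is finite for $\beta$ in a neighborhood of $0$. The normalized partition function and its free energy are
\begin{equation}\label{defp}
W_N=\bE\Big[\exp\sum_{t=1}^N\big(\beta\omega_{t,S_t}-\lambda(\beta)\big)\Big],\qquad
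p(\beta)=\lim_{N\to\infty}\frac{\E\log W_N}{N}=\sup_{N\ge1}\frac{\E\log W_N}{N}.
\end{equation}
The disorder starts to be felt at the length
\[
n_\beta=\min\{n\ge1:\ h\beta^2n\ge a_n\}.
\]
As $\beta\downarrow0$ we have $h\beta^2n_\beta\sim a_{n_\beta}$, and $1/n_\beta=\beta^{2\alpha/(\alpha-1)}\varphi(1/\beta)$ with $\varphi$ slowly varying. If $X_1$ has finite variance $\sigma^2$, we take $a_t=\sigma\sqrt t$, so that $n_\beta=\lceil\sigma^2h^{-2}\beta^{-4}\rceil$. In this notation, \cite[Theorem 1.15]{W16} and its proof give the following.

\begin{theorem}[Wei \cite{W16}]\label{wei}
There is $c>0$ such that $p(\beta)\le-c/n_\beta$ for all small $\beta>0$.
\end{theorem}

Let $\xi$ be a space-time white noise and let $g_t(x)=t^{-1/\alpha}g(t^{-1/\alpha}x)$. The continuum partition function of \cite{AKQ,CSZ} is
\begin{equation}\label{cont}
\cZ_T=1+\sum_{k\ge1}\int_{0<t_1<\dots<t_k<T}\int_{\R^k}\prod_{i=1}^k g_{t_i-t_{i-1}}(x_i-x_{i-1})\,\xi(dt_i\,dx_i),
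\end{equation}
where $t_0=x_0=0$. For $\theta\in(0,1)$ set
\begin{equation}\label{FL}
\bF=-\lim_{T\to\infty}\frac1T\E\log\cZ_T,\qquad \Lambda(\theta)=\lim_{T\to\infty}\frac1T\log\E[\cZ_T^\theta].
\end{equation}
Both limits exist (Lemma \ref{conv}) and depend only on $g$. The conjecture of \cite{CSZ} is stated there for $a_t$ a pure power, which includes all walks with finite variance, and it is restated with slowly varying corrections in \cite[Remark 1.16]{W16}. In our normalization it reads
\begin{equation}\label{conj}
\lim_{\beta\downarrow0}n_\beta\,p(\beta)=-\bF.
\end{equation}

When $\alpha=2$, time reversal shows that $\cZ_T$ has the law of $u(T,0)$, where $\partial_tu=\frac12\partial_x^2u+u\xi$ and $u(0,\cdot)=1$. In this case the limits \eqref{FL} are known.

\begin{theorem}[Ghosal--Lin \cite{GL}, Nakashima \cite{N}]\label{she}
If $\alpha=2$, then $\Lambda(\theta)=(\theta^3-\theta)/24$ and $\bF=1/24$.
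\end{theorem}

The first formula is \cite[Theorem 1.1]{GL}, which builds on Das and Tsai \cite{DT}. The second is the value $-1/6$ given in \cite{N} for the noise $\sqrt2\,\xi$, after rescaling time by $4$; see also \cite{ACQ}.

\subsection{Main results}
Cut $\R$ into the boxes $B_j^n=[(j-\frac12)a_n,(j+\frac12)a_n)$, $j\in\Z$. For $j\ne0$, let
\[
\pi_n(j)=n\,\bP(X_1\in B_j^n)
\]
be the expected number of increments, among the first $n$, that fall in $B^n_j$. When $\alpha=2$ we have $\sum_{j\neq0}\pi_n(j)\to0$, and for large $n$ we define
\begin{equation}\label{defth}
\vartheta_n=\inf\Big\{\theta>0:\ \sum_{j\ne0}\pi_n(j)^\theta\le1\Big\}.
\end{equation}

\begin{theorem}\label{main}
Under the assumptions of Subsection 1.1, the following hold.

{\rm(i)} If $\alpha\in(1,2)$, then
\[
\lim_{\beta\downarrow0}n_\beta\,p(\beta)=-\bF,\qquad\text{and}\qquad\bF=-(1+\alpha)\,\Lambda\Big(\frac1{1+\alpha}\Big)\in(0,\infty).
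\]

{\rm(ii)} If $\alpha=2$, then
\[
n_\beta\,p(\beta)=-\frac{1-\vartheta_{n_\beta}^2}{24}+o(1)\qquad\text{as }\beta\downarrow0.
\]
\end{theorem}

Thus \eqref{conj} always holds for $\alpha<2$, while for $\alpha=2$ it holds if and only if $\vartheta_{n_\beta}\to0$. We do not have a closed form for $\bF$ when $\alpha<2$. The next result lists some consequences of (ii).

\begin{corollary}\label{cor}
Let $\alpha=2$. Every limit point of $n_\beta p(\beta)$ as $\beta\downarrow0$ lies in $[-\frac1{24},-\frac1{27}]$.

{\rm(i)} If all moments of $X_1$ are finite, then $n_\beta p(\beta)\to-\frac1{24}$.

{\rm(ii)} If $\bP(|X_1|=x)=x^{-1-\eta+o(1)}$ as $x\to\infty$, for some $\eta\ge2$, then
\[
\lim_{\beta\downarrow0}n_\beta\,p(\beta)=-\frac{\eta(\eta+2)}{24(\eta+1)^2}.
\]

{\rm(iii)} There is a symmetric walk with finite variance for which both $-\frac1{24}$ and $-\frac1{27}$ are limit points. For this walk, $p(\beta)/\beta^4$ has no limit.
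\end{corollary}

\begin{remark}
Here is a heuristic explanation of the constant. By \cite{GL}, the probability that $\log\cZ_T$ exceeds $-T/24+yT$ is about $e^{-TI(y)}$, where $I(y)=\frac{4\sqrt2}3y^{3/2}$. Such a region can be found at distance $e^{TI(y)}$ from the origin. In case (ii) of the corollary, one jump reaches it with probability about $e^{-(1+\eta)TI(y)}$. The net gain per unit time is
\[
\sup_{y\geq0}\{y-(1+\eta)I(y)\}=\frac1{24(1+\eta)^2}.
\]
These jumps disappear if $\beta\to0$ with $T$ fixed, so the two limits do not commute.
\end{remark}

The same mechanism gives an identity at fixed temperature, for an arbitrary walk on $\Z$. Let
\[
\theta_*=\inf\Big\{\theta>0:\sum_xq(x)^\theta<\infty\Big\}\in[0,1].
\]

\begin{theorem}\label{fixed}
For any step distribution $q$ on $\Z$, any $\beta>0$ with $\lambda(\beta)<\infty$, and any $0<\theta\le\theta_*$,
\[
p(\beta)=\lim_{N\to\infty}\frac1{\theta N}\log\E[W_N^\theta].
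\]
\end{theorem}

\begin{remark}
If $\theta_*=1$, then $p(\beta)=0$ at all temperatures. This phenomenon was found by Viveros \cite{V} for walks with very heavy tails.
\end{remark}

\subsection{Organization and strategy of the proof}
Theorem \ref{main} is proved in Section 2, and the other two results in Section 3.

The bound $\liminf n_\beta p(\beta)\ge-\bF$ comes from superadditivity, as in \cite{N}, together with the scaling limit of \cite{AKQ,CSZ}. For the upper bound we use fractional moments and coarse graining, following \cite{CV,L,W16,N}. For the simple random walk the exponent $\theta$ can be sent to $0$. With heavy tails the coarse-grained sums diverge below a threshold, which is $1/(1+\alpha)$ for $\alpha<2$ and $\vartheta_n$ for $\alpha=2$. By cutting the path at its long displacements, we obtain the upper bound $\Lambda(\theta)/\theta$ for every $\theta$ above the threshold.

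The main point is that $\Lambda(\theta)/\theta$ is a \emph{lower} bound for every $\theta$ below the threshold. One long jump lets the polymer choose among many independent regions. This idea was used in \cite[Theorem 1.18]{W16} to study the displacement of the polymer. We combine it with a submartingale argument, which turns a fractional moment into the probability of a good region.

\section{Proof of Theorem \ref{main}}
We let $\beta\downarrow0$ along an arbitrary sequence, and write $n=n_\beta$, $a=a_n$ and $B_j=B_j^n$. Constants $c,C$ do not depend on $\beta$, and $\cG_t$ is the $\sigma$-field of the environment up to time $t$.

We use three variants of $W_N$. In $W_N(E)$ the expectation in \eqref{defp} is restricted to an event $E$. In $W_N^Q$ the law $\bP$ is replaced by a probability measure $Q$ on paths. In $W_N^\mu$ the walk starts from a probability measure $\mu$. Since $W^\mu_N$ is a convex combination of copies of $W_N$, we have $\E\phi(W_N^\mu)\ge\E\phi(W_N)$ for concave $\phi$. By the Markov property, it follows that
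\begin{equation}\label{super}
N\mapsto\E\log W_N\quad\text{and}\quad N\mapsto\log\E[W_N^\theta]\quad(0<\theta\le1)\quad\text{are superadditive.}
\end{equation}
We often use the inequality $(\sum x_i)^\theta\le\sum x_i^\theta$, valid for $x_i\ge0$ and $\theta\in(0,1]$.

\subsection{Preliminary results}
We need the following classical consequences of \eqref{doa}; see \cite[Chapter 8]{BGT}, \cite[Chapter XVII]{F} and \cite{IL}.

\smallskip
(F1) The density $g$ is continuous and strictly positive, and $g(x)\le C(1+|x|)^{-1-\alpha}$. Moreover $\sup_{x\in\LL_t}|a_tq_t(x)-hg(x/a_t)|\to0$. Hence $q_t\le C/a_t$ and, by Scheff\'e's lemma, $\sum_{x\in\LL_t}|q_t(x)-ha_t^{-1}g(x/a_t)|\to0$.

(F2) For $0<\gamma<\alpha$ we have $\sup_t\bE|S_t/a_t|^\gamma<\infty$. By Doob's inequality, $\max_{t\le Tn}|S_t|/a$ is therefore tight for each fixed $T$.

(F3) The quantities $n\bP(X_1\notin B_0)$, $n\bE[|X_1/a|;X_1\notin B_0]$ and $n\bE[(X_1/a)^2;X_1\in B_0]$ are bounded.

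(F4) If $\alpha<2$, then $\pi_n(j)\to\Pi([j-\frac12,j+\frac12))$ for $j\neq0$. Here the L\'evy measure $\Pi$ has density $c_\pm|x|^{-1-\alpha}$ on the two half-lines, with $c_++c_->0$. If $\alpha=2$, then $n\bE[|X_1/a|^\gamma;X_1\notin B_0]\to0$ for $0\le\gamma<2$.

\begin{lemma}\label{third}
Let $\alpha=2$. Then $\limsup\vartheta_n\le1/3$. If $\bE|X_1|^\gamma<\infty$ for some $\gamma>2$, then $\limsup\vartheta_n\le1/(1+\gamma)$.
\end{lemma}
\begin{proof}
Take $\gamma\in(0,2)$, or $\gamma>2$ as in the statement. In both cases
\[
\sum_{j\ne0}\pi_n(j)|j|^\gamma\le2^\gamma n\bE[|X_1/a|^\gamma;X_1\notin B_0]\to0.
\]
For $1/(1+\gamma)<\theta<1$, H\"older's inequality gives
\[
\sum_{j\ne0}\pi_n(j)^\theta\le\Big(\sum_{j\ne0}\pi_n(j)|j|^\gamma\Big)^\theta\Big(\sum_{j\ne0}|j|^{-\gamma\theta/(1-\theta)}\Big)^{1-\theta}\to0.\qedhere
\]
\end{proof}

For two paths $S,S'$, let $L_N=\sum_{t=1}^N\ind_{\{S_t=S'_t\}}$.

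\begin{lemma}\label{overlap}
For all $r,T>0$, the quantity $\bE^{\otimes2}[\exp(r\beta^2L_{\lceil Tn\rceil})]$ stays bounded as $\beta\downarrow0$.
\end{lemma}
\begin{proof}
Put $z=e^{r\beta^2}-1$ and expand $e^{r\beta^2L_N}=\prod_{t\le N}(1+z\ind_{\{S_t=S'_t\}})$. By (F1), for any two starting points, its expectation is at most $\sum_{k\ge0}(z\sum_{t\le N}C/a_t)^k$. For $N=\lceil\delta n\rceil$, Karamata's theorem shows that the bracket converges to a constant times $\delta^{1-1/\alpha}$. So the expectation is eventually at most $2$ if $\delta$ is small. Now apply the Markov property on $\lceil T/\delta\rceil$ consecutive intervals.
\end{proof}

The next lemma allows us to avoid any concentration hypothesis on $\omega$.

\begin{lemma}\label{logm}
There is $\beta_0>0$ with the following property. If $\beta\le\beta_0$ and $Q$ is a probability measure on paths of length $N$ with $Q^{\otimes2}[e^{3\beta^2L_N}]\le D$, then
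\[
\E[(\log W_N^Q)^2]\le C_D,
\]
where $C_D$ depends only on $D$ and the law of $\omega_{1,0}$.
\end{lemma}
\begin{proof}
Write $W=W_N^Q$ and $d=-\E\log W\ge0$. For small $\beta$ we have $\lambda(2\beta)-2\lambda(\beta)\le2\beta^2$, so $\E W^2\le D$. Together with Jensen's inequality for $Q$, this shows that $\log W\in L^2$.

Let $\rho_z$ be the probability that the path visits the space-time site $z$, under the Gibbs measure with partition function $W$. Let $\langle\cdot\rangle$ be the expectation over two independent paths from this measure, so that $\sum_z\rho_z^2=\langle L_N\rangle$. If $W^{(z)}$ is obtained by replacing $\omega_z$ with an independent copy $\omega'_z$, then
\[
\log W^{(z)}-\log W=\log\big(1+\rho_z(e^{\beta(\omega_z'-\omega_z)}-1)\big)\le\rho_z\,(e^{\beta(\omega_z'-\omega_z)}-1)_+.
\]
The first factor on the right is increasing in $\omega_z$ and the second is decreasing, so their squares are negatively correlated. The Efron--Stein inequality gives
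\begin{equation}\label{ES}
\Var(\log W)\le\sum_z\E\big[(\log W^{(z)}-\log W)_+^2\big]\le C\beta^2\,\E\langle L_N\rangle .
\end{equation}
By two applications of Jensen's inequality,
\[
\beta^2\E\langle L_N\rangle\le\E\log\langle e^{\beta^2L_N}\rangle\le\log\E\big[W^2\langle e^{\beta^2L_N}\rangle\big]+2d\le\log D+2d .
\]
On the other hand, $\PP(W\ge\frac12)\ge1/(4D)$ by the Paley--Zygmund inequality. Therefore
\[
\frac{(d-\log2)_+^2}{4D}\le\Var(\log W)\le C(\log D+2d).
\]
This bounds $d$, and then the variance.
\end{proof}

The convergence in the next lemma is due to \cite{AKQ,CSZ} when $a_t$ is a pure power. We check that the argument covers \eqref{doa}.

\begin{lemma}\label{conv}
Let $\theta\in(0,1)$. If $N/n\to T\in(0,\infty)$, then $\E\log W_N\to\E\log\cZ_T$ and $\E[W_N^\theta]\to\E[\cZ_T^\theta]$. The limits \eqref{FL} exist and are finite, with
\begin{equation}\label{sup}
-\bF=\sup_{T>0}\frac1T\E\log\cZ_T,\qquad\Lambda(\theta)=\sup_{T>0}\frac1T\log\E[\cZ_T^\theta].
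\end{equation}
The function $\Lambda$ is continuous on $(0,1)$.
\end{lemma}
\begin{proof}
Write $e^{\beta\omega_{t,x}-\lambda(\beta)}=1+\varsigma\zeta_{t,x}$, where $\zeta_{t,x}$ has mean $0$ and variance $1$. Then $\varsigma\sim\beta$, the fourth moment of $\zeta_{t,x}$ is bounded, and
\[
W_N=1+\sum_{k\ge1}\varsigma^k\sum_{0<t_1<\dots<t_k\le N}\ \sum_{x_i\in\LL_{t_i}}\ \prod_{i=1}^kq_{t_i-t_{i-1}}(x_i-x_{i-1})\,\zeta_{t_i,x_i}.
\]
After dividing time by $n$ and space by $a$, each site occupies a cell of area $v=h/(na)$. The rescaled kernel of order $k$ is the piecewise constant function $(\varsigma v^{-1/2})^k\prod_iq_{t_i-t_{i-1}}(x_i-x_{i-1})$. By \cite[Theorem 2.3]{CSZ}, a polynomial chaos in independent standardized variables with uniformly integrable squares converges in law to the corresponding Wiener chaos, provided that each rescaled kernel converges in $L^2$ and the tails of the series are uniformly small in $L^2$.

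Since $\varsigma v^{-1/2}\sim a/h$, (F1) shows that the kernels converge almost everywhere to those of \eqref{cont}. It also gives $r_t:=\sum_xq_t(x)^2\sim h\|g\|_2^2/a_t$. By Karamata's theorem, the measures $\varsigma^2\sum_tr_t\delta_{t/n}$ converge vaguely on $[0,\infty)$ to $\|g_t\|_2^2\,dt$. The squared norm of the $k$-th kernel is the mass of $[0,N/n]$ under the $k$-fold convolution of this measure. So the norms converge to the right limits, and the kernels converge in $L^2$. Finally, the $k$-th term has variance at most $2^{-k}\bE^{\otimes2}[(1+2\varsigma^2)^{L_N}]\le C2^{-k}$ by Lemma \ref{overlap}. Thus $W_N\to\cZ_T$ in law.

By Lemmas \ref{overlap} and \ref{logm}, $\log W_N$ is bounded in $L^2$. Also $\E W_N=1$. Hence $\cZ_T>0$ a.s.\ and both expectations converge to finite limits. The functions $\E\log\cZ_T$ and $\log\E[\cZ_T^\theta]$ inherit superadditivity from \eqref{super}. They are nonincreasing in $T$ because $W_N$ is a martingale. Fekete's lemma now gives \eqref{sup}. The function $\Lambda$ is finite and convex on $(0,1)$, hence continuous.
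\end{proof}

\subsection{The upper bound}
\begin{proposition}\label{upper}
Let $\theta\in(0,1)$. Assume that either $\alpha<2$ and $\theta>1/(1+\alpha)$, or $\alpha=2$ and $\theta>\limsup\vartheta_n$. Then $\limsup np(\beta)\le\Lambda(\theta)/\theta$.
\end{proposition}

Fix such a $\theta$ and write $\Lambda=\Lambda(\theta)$. For an integer $s\ge0$ and a finite measure $\nu$ on $\Z$, set
\[
\Phi_s=\sup_\mu\E\big[(W^\mu_{sn})^\theta\big]\le1,\qquad[\nu]=\sum_{j\in\Z}\nu(B_j)^\theta .
\]
The supremum is over probability measures on $h\Z\cap[-a,a]$. Every probability measure on a set $\LL_t\cap B_j$ is a translate of one of these.

\begin{lemma}\label{start}
There is $C_1$ such that $\limsup_{\beta\downarrow0}\Phi_s<C_1e^{s\Lambda}$ for every $s\ge0$.
\end{lemma}
\begin{proof}
We may assume $s\ge1$. The constants below do not depend on $s$. Let $V(y)$ be the partition function of length $(s-1)n$ started from the space-time point $(n,y)$. Put
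\[
Y=\frac1a\sum_{y\in\LL_n,\,|y|\le a}V(y),\qquad c_j=h\sup_{|u-j|\le2}g(u).
\]
Then $\sum_jc_j^\theta<\infty$. For $\alpha<2$ this uses $\theta(1+\alpha)>1$, and for $\alpha=2$ the density is Gaussian.

By (F1), $(\mu*q_n)(y)\le c_j/a+r(y)$ for $y\in\LL_n\cap B_j$, where $r\geq0$ and $\sum_yr(y)=o(1)$ uniformly in $\mu$. Each set $\LL_n\cap B_j$ is a translate of a subset of $\LL_n\cap[-a,a]$. Averaging over the environment up to time $n$ with Jensen's inequality, we get
\begin{equation}\label{st1}
\E\big[(W^\mu_{sn})^\theta\big]\le\E\Big[\Big(\sum_y(\mu*q_n)(y)V(y)\Big)^\theta\Big]\le\Big(\sum_jc_j^\theta\Big)\E[Y^\theta]+o(1).
\end{equation}

We now compare $Y$ with $W_{sn}$. For $y\in\LL_n\cap[-a,a]$ we have $q_n(y)\ge c/a$. Let $Q_y=\bP(\,\cdot\mid S_n=y)$. Under $Q_y$, the first $\lceil n/2\rceil$ increments have a bounded density with respect to $\bP$, by (F1). The same holds for the last $\lceil n/2\rceil$ increments. Split $L_n$ into two halves and reverse time in the second, which leaves one extra collision at time $n$. The Cauchy--Schwarz inequality and Lemma \ref{overlap} then give $Q_y^{\otimes2}[e^{3\beta^2L_n}]\le C$. By Lemma \ref{logm} and Jensen's inequality, $\E[(W_n^{Q_y})^\theta]\ge c$.

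The Markov property gives
\[
W_{sn}\ge cY\sum_{y\in\LL_n,\,|y|\le a}\frac{V(y)}{aY}\,W_n^{Q_y}.
\]
The weights $V(y)/(aY)$ sum to one, and the family $(V(y))$ is independent of $\cG_n$. By concavity, $\E[W_{sn}^\theta]\ge c\,\E[Y^\theta]$. With \eqref{st1} and Lemma \ref{conv}, this yields $\limsup\Phi_s\le C\,\E[\cZ_s^\theta]\le Ce^{s\Lambda}$.
\end{proof}

\begin{lemma}\label{far}
There is an integer $\kappa\ge1$ such that the following holds for every large integer $T$. Put $J=T^\kappa$ and $f(x)=q_n(x)\ind_{\{|x|>Ja\}}$. If $\beta$ is small enough, depending on $T$, then $[\mu*f]\le T^{-2}$ for every probability measure $\mu$ on $\Z\cap[-JTa,JTa]$.
\end{lemma}
\begin{proof}
\emph{Case $\alpha<2$.} Choose $\gamma<\alpha$ with $\theta(1+\gamma)>1$. By concavity, a set of $M$ boxes with total mass $m$ contributes at most $M^{1-\theta}m^\theta$ to $[\mu*f]$. By (F2), the total mass of $\mu*f$ is at most $CJ^{-\gamma}$. For $r\ge4JT$, the boxes with $r<|j|\le2r$ have mass at most $\bP(|S_n|\ge ra/2)\le Cr^{-\gamma}$. Hence
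\[
[\mu*f]\le C(JT)^{1-\theta}J^{-\gamma\theta}+C\sum_{i\ge2}(2^iJT)^{1-\theta(1+\gamma)}\le CT\,J^{1-\theta(1+\gamma)}.
\]
It suffices to take $\kappa(\theta(1+\gamma)-1)\ge4$.

\emph{Case $\alpha=2$.} Take $\kappa=1$. The functional $[\,\cdot\,]$ is monotone and subadditive. Since $B_i+B_j$ meets only three boxes, it satisfies $[\nu*\nu']\le3[\nu][\nu']$.

Write $q=q^<+q^>$, where $q^<=q\ind_{B_0}$. Choose $\theta'$ with $\limsup\vartheta_n<\theta'<\theta$. By \eqref{defth} and (F4), for small $\beta$,
\[
\varepsilon_n:=[nq^>]=\sum_{j\ne0}\pi_n(j)^\theta\le\big(\max_{j\neq0}\pi_n(j)\big)^{\theta-\theta'}\to0 .
\]
Next, $e^u\le1+u+u^2$ for $|u|\le\frac12$. With (F3) and $\bE X_1=0$, this gives $\sum_xq^<(x)e^{\pm x/a}\le1+C/n$. Hence $(q^<)^{*t}(B_j)\le Ce^{-|j|}$ for all $0\le t\le n$. The binomial expansion of $q^{*n}$ shows that
\[
f\le(q^<)^{*n}\ind_{\{|x|>Ta\}}+\sum_{r=1}^n(nq^>)^{*r}*(q^<)^{*(n-r)}.
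\]
Thus $[f]\le Ce^{-\theta T}+C\sum_{r\ge1}(3\varepsilon_n)^r$. Since $[\mu]\le2T^2+1$, we obtain $[\mu*f]\le CT^2(e^{-\theta T}+o(1))$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Fix $\delta>0$, and take $T$ and $J$ as in Lemma \ref{far}. Let $\beta$ be so small that Lemma \ref{far} applies and $\Phi_s\le C_1e^{s\Lambda}$ for all $s\le T$. Call an index $s\geq1$ \emph{long} if $|S_{sn}-S_{(s-1)n}|>Ja$.

Start the walk from a probability measure $\mu$ on $h\Z\cap[-a,a]$. For $s\le T$, define the random measures
\begin{align*}
\nu_s(x)&=W^\mu_{sn}(\text{none of $1,\dots,s$ is long},\ S_{sn}=x),\\
\tilde\nu_s(x)&=W^\mu_{sn}(\text{$s$ is the first long index},\ S_{sn}=x).
\end{align*}
Let $m\ge T$. We cut the path at its first long index, or at index $T$ if there is none up to $T$. We also record the box in which it lies at that time. By the Markov property,
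\begin{equation}\label{cut}
\E\big[(W_{mn}^\mu)^\theta\big]\le\E\big([\nu_T]\big)\,\Phi_{m-T}+\sum_{s=1}^T\E\big([\tilde\nu_s]\big)\,\Phi_{m-s}.
\end{equation}

The measure $\nu_T$ charges at most $5JT$ boxes, so $\E([\nu_T])\le5JT\,\Phi_T$. For $s\le T$, the measure $\nu_{s-1}$ is supported in $[-JTa,JTa]$, and $\E(\tilde\nu_s\mid\cG_{(s-1)n})=\nu_{s-1}*f$. Jensen's inequality and Lemma \ref{far} give
\[
\E\big([\tilde\nu_s]\big)\le\E\big([\nu_{s-1}*f]\big)\le T^{-2}\,\E\big[\nu_{s-1}(\Z)^\theta\big]\le T^{-2}\Phi_{s-1}.
\]
Put $\Psi_m=e^{-m(\Lambda+\delta)}\Phi_m$. Taking the supremum over $\mu$ in \eqref{cut}, we find
\[
\Psi_m\le C_1\big(5T^{\kappa+1}e^{-\delta T}+e^{-\Lambda}T^{-1}\big)\max_{1\le s\le T}\Psi_{m-s},\qquad m\ge T .
\]
Since $C_1$ does not depend on $T$, we can fix $T$ at the outset so that the prefactor is at most $1$. Then $(\Psi_m)$ is bounded, and Jensen's inequality gives
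\[
np(\beta)\le\limsup_{m\to\infty}\frac{\log\Phi_m}{\theta m}\le\frac{\Lambda+\delta}\theta
\]
for all small $\beta$. Let $\delta\downarrow0$.
\end{proof}

\subsection{The lower bound}
\begin{proposition}\label{lower}
{\rm(i)} If $\alpha<2$ and $0<\theta<1/(1+\alpha)$, then $-\bF\ge\Lambda(\theta)/\theta$.

{\rm(ii)} If $\alpha=2$ and $0<\theta<\liminf\vartheta_n$, then $\liminf np(\beta)\ge\Lambda(\theta)/\theta$.
\end{proposition}

The proof rests on the next lemma. In it the walk, the inverse temperature, the number $a>0$ and the integers $n,N\ge1$ are all arbitrary. The uniformity matters for $\alpha=2$, where the probability of the useful jumps may vanish arbitrarily fast as $\beta\downarrow0$.

\begin{lemma}\label{key}
Let $\theta\in(0,1)$, $\varepsilon>0$, $m\in(0,1]$ and $A,J,C_0\ge1$. There is $w_0\in(0,1)$, depending only on these six numbers, with the following property. Let $0<w\le w_0$, put $R=W_N(\max_{t\le N}|S_t|\le Ja)$, and assume:

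{\rm(a)} $\E[(R\wedge A)^\theta]\ge m$ and $\E[(\log R)^2]\le C_0$;

{\rm(b)} for at least $w^{-\theta-2\varepsilon}$ integers $j$, there is an event $E_j\subset\{|S_n-ja|\le2Ja\}$, determined by the first $n$ steps, such that $\E\log W_n(E_j)\ge\log w-C_0$.

\noindent Then there is an integer $1\le k\le K:=\lceil\log(2w^{-\theta-\varepsilon})\rceil$ such that
\begin{equation}\label{keyeq}
\frac{\E\log W_{n+kN}}{n+kN}\ge\frac{\log m-1}{\theta N}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the probability of a good region.} Let $V_k$ be the partition function of length $kN$, restricted to paths with $|S_{iN+t}-S_{iN}|\le Ja$ for all $0\le i<k$ and $t\le N$. Put $V_0=1$ and $R_k=V_k/V_{k-1}$. Given $\cG_{(k-1)N}$, the ratio $R_k$ is a convex combination of copies of $R$. The function $(x\wedge A)^\theta$ is concave and the function $((\log x)_-)^2$ is convex. Hence (a) gives
\begin{equation}\label{ratio}
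\E\big[(R_k\wedge A)^\theta\mid\cG_{(k-1)N}\big]\ge m,\qquad\|(\log V_k)_-\|_2\le\sum_{i\le k}\|(\log R_i)_-\|_2\le k\sqrt{C_0}.
\end{equation}
Therefore $Y_k=\prod_{i\le k}\big((R_i\wedge A)^\theta/m\big)$ is a submartingale, with $Y_0=1$ and $Y_k\le(A/m)Y_{k-1}$.

Let $u=w^{-\theta-\varepsilon}>1$ and $\tau=\min\{k:Y_k\ge u\}$. By optional stopping,
\[
1\le\E[Y_{\tau\wedge K}]\le\frac{Au}m\,\PP(\tau\le K)+u\,\PP\big(Y_K\ge\tfrac12\big)+\frac12 .
\]
Since $ue^{-K}\le\frac12$, both events on the right are contained in $\bigcup_{k=1}^K\{Y_k\ge ue^{-k}\}$. This union thus has probability at least $m/(4Au)$. As $V_k^\theta\ge m^kY_k$, there is a deterministic $k\in\{1,\dots,K\}$ such that
\begin{equation}\label{good}
\PP(\log V_k\ge y)\ge\frac m{4AKu},\qquad\text{where }y=\frac{\log u+k(\log m-1)}\theta .
\end{equation}

\emph{Step 2: the best of many regions.} From the integers in (b), select a finite set $\mathcal J$ whose elements differ by more than $6KJ$, with cardinality $M\ge w^{-\theta-2\varepsilon}/(7KJ)$. Let $G$ be the maximum of $M$ independent copies of $\log V_k$. By \eqref{good},
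\[
\varrho:=\PP(G<y)\le\exp\Big(-\frac{m\,w^{-\varepsilon}}{28AJK^2}\Big).
\]
Both $K$ and $|y|$ are $O(\log(1/w))$. So if $w_0$ is small, \eqref{ratio} and the Cauchy--Schwarz inequality give
\begin{equation}\label{best}
\E G\ge y-|y|\varrho-K\sqrt{C_0\varrho}\ge y-1 .
\end{equation}

\emph{Step 3: the jump.} Let $V_k(x)$ be the copy of $V_k$ started from $(n,x)$. For $j\in\mathcal J$, let $\mu_j(x)=W_n(E_j,\,S_n=x)/W_n(E_j)$. The events $E_j$, $j\in\mathcal J$, are disjoint. By the Markov property and the concavity of the logarithm,
\begin{align*}
\log W_{n+kN}&\ge\log\sum_{j\in\mathcal J}W_n(E_j)\sum_x\mu_j(x)V_k(x)\\
&\ge\sum_{(x_j)_{j\in\mathcal J}}\Big(\prod_{j\in\mathcal J}\mu_j(x_j)\Big)\log\sum_{j\in\mathcal J}W_n(E_j)V_k(x_j).
\end{align*}
Fix points $x_j$ with $|x_j-ja|\le2Ja$. Then $V_k(x_j)$ depends only on sites after time $n$ and within distance $3KJa$ of $ja$. So the variables $V_k(x_j)$ are i.i.d.\ and independent of $\cG_n$. The index of the largest one, with ties broken uniformly, is uniform on $\mathcal J$. Keeping only this term in the last sum, we obtain
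\[
\E[\log W_{n+kN}\mid\cG_n]\ge\frac1M\sum_{j\in\mathcal J}\log W_n(E_j)+\E G .
\]
By (b) and \eqref{best},
\[
\E\log W_{n+kN}\ge\log w-C_0+y-1=\frac{k(\log m-1)}\theta+\frac\varepsilon\theta\log\frac1w-C_0-1 .
\]
For small $w_0$, this is at least $k(\log m-1)/\theta$. Since $\log m-1<0$, \eqref{keyeq} follows.
\end{proof}

Two elementary facts will be used to check the hypotheses. First, we have $W_N^\theta\le(R\wedge A)^\theta+(W_N-R)^\theta+A^{\theta-1}R$. By Jensen's inequality,
\begin{equation}\label{trunc}
\E[(R\wedge A)^\theta]\ge\E[W_N^\theta]-\bP\big(\max_{t\le N}|S_t|>Ja\big)^\theta-A^{\theta-1}.
\end{equation}
Second, let $(x_j)$ be numbers in $[0,\bar w]$, where $\bar w\le1$. Summing over dyadic values of $w$ shows that
\begin{equation}\label{level}
\#\{j:x_j\ge w\}<w^{-\theta-2\varepsilon}\ \text{ for all }w\in(0,\bar w]\quad\Longrightarrow\quad\sum_jx_j^{\theta+3\varepsilon}\le C_{\theta,\varepsilon}\,\bar w^{\,\varepsilon}.
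\end{equation}

\begin{proof}[Proof of Proposition \ref{lower}]
We return to $n=n_\beta$ and $a=a_n$. Choose $\varepsilon>0$ such that $\theta+3\varepsilon$ is less than $1/(1+\alpha)$ in case (i), and less than $\liminf\vartheta_n$ in case (ii). Fix an integer $T\ge1$, and put $N=Tn$ and $m=\frac12\E[\cZ_T^\theta]$. The constants $A,J,C_0$ chosen below may depend on $T$, but not on $\beta$ or $w$.

By \eqref{trunc}, (F2) and Lemma \ref{conv}, the first half of (a) holds for large $A,J$ and all small $\beta$. We may also assume that the event defining $R$ has probability at least $\frac12$. The second half of (a) then follows from Lemmas \ref{overlap} and \ref{logm}, applied to $\bP$ conditioned on that event.

For $j\ne0$, let $E_j$ be the following event: exactly one of $X_1,\dots,X_n$ is outside $B_0$, this increment lies in $B_j$, and the sum of the others has modulus at most $Ja$. On $E_j$ we have $|S_n-ja|\le2Ja$, and
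\[
\bP(E_j)=\pi_n(j)\,\bP\big(X_1,\dots,X_{n-1}\in B_0,\ |S_{n-1}|\le Ja\big).
\]
By (F3), $\bP(X_1\in B_0)^{n-1}$ is bounded away from $0$. By (F2), the last probability in the display is then at least some $c>0$, provided that $J$ was chosen large enough.

Condition on $E_j$ and on the time and value of the large increment, and call the resulting law $Q$. Under $Q$, the other $n-1$ increments have density at most $1/c$ with respect to i.i.d.\ increments. For two independent samples from $Q$, the large increment cancels in $S-S'$. Deleting it changes the number of collisions by at most one. Lemmas \ref{overlap} and \ref{logm} thus give $\E\log W_n^Q\ge-C_0$, uniformly in $j$ and in the conditioning. Since $\bP(\,\cdot\mid E_j)$ is a mixture of such laws, concavity gives, after enlarging $C_0$,
\[
\E\log W_n(E_j)\ge\log\pi_n(j)-C_0\qquad\text{whenever }\pi_n(j)>0 .
\]
Let $w_0$ be given by Lemma \ref{key}. Hypothesis (b) holds as soon as
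\begin{equation}\label{many}
\#\{j\ne0:\pi_n(j)\ge w\}\ge w^{-\theta-2\varepsilon}\quad\text{for some }w\in(0,w_0].
\end{equation}

(i) By (F4) there is $c'>0$ such that, for each fixed $M$ and all small $\beta$, at least $M$ indices satisfy $\pi_n(j)\ge w:=c'M^{-1-\alpha}$. Since $(1+\alpha)(\theta+2\varepsilon)<1$, condition \eqref{many} holds if $M$ is large. Here $w$, and hence $K$, does not depend on $\beta$. So the integer $k$ in \eqref{keyeq} is constant along a subsequence. Multiply \eqref{keyeq} by $n$ and apply Lemma \ref{conv}:
\[
-\bF\ge\frac{\E\log\cZ_{1+kT}}{1+kT}\ge\frac{\log\E[\cZ_T^\theta]-2}{\theta T}.
\]
Now let $T\to\infty$.

(ii) For small $\beta$ we have $\sum_{j\neq0}\pi_n(j)^{\theta+3\varepsilon}>1$, by \eqref{defth}. Also $\bar w=\max_{j\neq0}\pi_n(j)\to0$. By \eqref{level}, condition \eqref{many} therefore holds for all small $\beta$, with some $w\le\bar w$. From \eqref{defp} and \eqref{keyeq},
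\[
\liminf np(\beta)\ge\frac{\log\E[\cZ_T^\theta]-2}{\theta T}.
\]
Again let $T\to\infty$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
By \eqref{defp}, $np(\beta)\ge T^{-1}\E\log W_{Tn}$ for every integer $T\geq1$. Lemma \ref{conv} gives
\begin{equation}\label{easy}
\liminf np(\beta)\ge-\bF .
\end{equation}

(i) Let $0<\theta<1/(1+\alpha)<\theta'<1$. By Proposition \ref{lower}(i), \eqref{easy} and Proposition \ref{upper},
\[
\frac{\Lambda(\theta)}\theta\le-\bF\le\liminf np(\beta)\le\limsup np(\beta)\le\frac{\Lambda(\theta')}{\theta'} .
\]
Let $\theta$ and $\theta'$ tend to $1/(1+\alpha)$ and use the continuity of $\Lambda$. This proves both identities. The constant $\bF$ is finite by Lemma \ref{conv}, and positive by Theorem \ref{wei}.

(ii) By Lemma \ref{third} and compactness, it is enough to treat sequences $\beta\downarrow0$ along which $\vartheta_n$ converges to some $\vartheta\in[0,\frac13]$. By Theorem \ref{she}, $\Lambda(\theta)/\theta=-(1-\theta^2)/24$. Letting $\theta\downarrow\vartheta$ in Proposition \ref{upper} gives
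\[
\limsup np(\beta)\le-\frac{1-\vartheta^2}{24}.
\]
If $\vartheta>0$, the matching lower bound follows by letting $\theta\uparrow\vartheta$ in Proposition \ref{lower}(ii). If $\vartheta=0$, it is \eqref{easy}, because $\bF=1/24$.\qed

\section{Proof of Corollary \ref{cor} and Theorem \ref{fixed}}
\subsection{Proof of Corollary \ref{cor}}
The statement on limit points and part (i) follow from Theorem \ref{main}(ii) and Lemma \ref{third}.

(ii) Lemma \ref{third} gives $\limsup\vartheta_n\le1/(1+\eta)$. Each box contains at most $a_n+1$ integers, so
\[
\sum_xq(x)^\theta\le(a_n+1)\Big(1+n^{-\theta}\sum_{j\ne0}\pi_n(j)^\theta\Big).
\]
The left side is infinite for $\theta<1/(1+\eta)$. Hence $\vartheta_n\to1/(1+\eta)$, and the claim follows from Theorem \ref{main}(ii).

(iii) Let $s_i=2^{i!}$ for $i\ge3$. Give mass $(s_i^2\,8^i\,i^2)^{-1}$ to each of the points $\pm ls_i$ with $1\le l\le2^i$. Give mass $\frac14$ to each of $\pm1$, and the remaining mass to $0$. This law is symmetric, with $h=1$ and $\sigma^2\le\frac12+2\sum_ii^{-2}$. Since $n_\beta=\lceil\sigma^2\beta^{-4}\rceil$ takes all large integer values, it suffices to show that $\frac13$ and $0$ are limit points of $\vartheta_n$.

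First choose $n$ with $a_n\in[s_i/2,s_i]$. The points $ls_i$, $1\le l\le2^i$, lie in distinct boxes other than $B_0^n$. For $\theta<\frac13$,
\[
\sum_{j\ne0}\pi_n(j)^\theta\ge2^i\big(c\,8^{-i}i^{-2}\big)^\theta\to\infty\qquad\text{as }i\to\infty .
\]
With Lemma \ref{third}, this shows that $\vartheta_n\to\frac13$ along these values of $n$.

Next choose $n=s_{i+1}$. For large $i$ we have $2^is_i<a_n/2$, so only the groups of atoms with index $r>i$ can lie outside $B_0^n$. For every $\theta\in(0,1)$,
\[
\sum_{j\ne0}\pi_n(j)^\theta\le\sum_{r>i}2^{r+1}s_r^{-\theta}\to0\qquad\text{as }i\to\infty .
\]
So $\vartheta_n\to0$ along these values of $n$.\qed

\subsection{Proof of Theorem \ref{fixed}}
By \eqref{super}, the limit in the statement exists and equals the supremum over $N$. By Jensen's inequality it is at least $p(\beta)$.

Let $\theta<\theta_*$, and choose $\varepsilon>0$ with $\theta+3\varepsilon<\theta_*$. Fix $N$. We apply Lemma \ref{key} with $n=a=1$, $m=\frac12\E[W_N^\theta]$ and $E_j=\{S_1=j\}$. For large $A$ and $J$, the first half of (a) holds by \eqref{trunc}. We also have $\log R\in L^2$, by Jensen's inequality and $\E R\le1$. Take $C_0\ge\max\{1,\lambda(\beta),\E[(\log R)^2]\}$. Then
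\[
\E\log W_1(E_j)=\log q(j)-\lambda(\beta)\ge\log q(j)-C_0 .
\]
The sum of $q(j)^{\theta+3\varepsilon}$ over the indices with $q(j)\le w_0$ is infinite. So \eqref{level} provides some $w\le w_0$ for which (b) holds. By \eqref{defp} and \eqref{keyeq},
\[
p(\beta)\ge\frac{\log\E[W_N^\theta]-2}{\theta N}.
\]
Letting $N\to\infty$ proves the theorem for $\theta<\theta_*$.

In particular, $\E[W_N^\theta]\le e^{\theta Np(\beta)}$ for all $N$ and all $\theta<\theta_*$. For fixed $N$, this inequality extends to $\theta=\theta_*$ by dominated convergence, which settles the remaining case.\qed

\end{document}
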